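# Collapse or cut: a short proof of the filling inequality in the cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dotterrer proved that every mod 2 cellular $k$-cycle $z$ in the $n$-cube bounds a chain of size at most $c_k\|z\|^{(k+1)/k}$, with $c_k$ independent of $n$. We prove this in less than a page, by one induction on $n$ and without auxiliary lemmas. The proof lowers the constant from $k^{(1+o(1))k}$ to $(9k)^{(k-1)/2}$. It also applies, with the same constant, to integral cycles in any CAT(0) cube complex.

## 1. Introduction

A *$k$-face* of the cube $Q_n$ is a word in $\{0,1,*\}^n$ with $k$ stars. A *$k$-chain* $x$ is a mod 2 sum of $k$-faces, and $\|x\|$ is the number of faces in it. The boundary $\partial$ of a face is the sum of the faces obtained by replacing one star by $0$ or by $1$. A *cycle* is a chain $z$ with $\partial z=0$. A *filling* of $z$ is a chain $y$ with $\partial y=z$. Let $F(z)$ be the least norm of a filling of $z$.

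**Theorem 1.** *Let $k\ge 1$ and $n\ge 0$. Every $k$-cycle $z$ in $Q_n$ has a filling, and*
$$F(z)\le c_k\,\|z\|^{\frac{k+1}{k}},\qquad\text{where } c_k=(9k)^{\frac{k-1}{2}} .$$

### Previous work

With a different constant, Theorem 1 is the main theorem of Dotterrer [1], who also showed that the exponent is optimal. It is a discrete analogue of Gromov's filling inequality [2]; see [4] for an exposition of that inequality and [11] for Wenger's short proof.

Dotterrer's proof is the simplest proof of the cubical theorem known to me. It consists of:

- the linear inequality $F(z)\le\frac{n-k}{2(k+1)}\|z\|$ (see also [3]), proved by a separate induction and an average over all facets;
- a separate argument for $k=1$;
- an induction with three cases, one of which sums over all coordinate directions;
- two calculus lemmas;
- a check that the auxiliary parameters can be chosen consistently.

The general constant obtained there is $\prod_{i=1}^k(2^{1/(i+1)}-1)^{-1}\ge (k+1)!$.

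Recently Weis [10, Theorem 4.35] combined Dotterrer's work with a chain retraction to bound fillings of integral cycles in CAT(0) cube complexes of unbounded dimension. Malacan [7, Appendix A] proved a lattice filling inequality by a random construction, with a constant that grows with the ambient dimension. The sharp filling inequality in CAT(0) spaces, due to OpenAI and streamlined by Lytchak [6], concerns the mass of currents and does not provide cellular fillings.

### What is new

The two moves we use are those of [1]. One can *collapse* a coordinate. Or one can *cut* the cycle across that coordinate and cap off both pieces, an idea that goes back to Gromov [2].

In [1] both moves are used only in a direction where the slice of $z$ is small. A third case, resting on the linear inequality, handles cycles with no such direction.

The new observation is that **in every direction, one of the two moves succeeds**. We collapse if the faces that disappear pay for the collapse. If they do not, that fact alone makes the slice small enough to cut. This removes the linear inequality, both averaging arguments and the third case. The only analytic estimate left is Bernoulli's inequality.

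Section 2 contains the entire proof of Theorem 1. The later sections are supplements. Section 3 uses the freedom of direction to run the same induction directly in CAT(0) cube complexes. Section 4 verifies, for completeness, that the exponent is optimal.

## 2. Proof of Theorem 1

For a chain $x$ in $Q_{n-1}$, let $(0,x)$, $(1,x)$ and $(*,x)$ be the chains in $Q_n$ obtained by prefixing the given symbol to each face of $x$. Prefixing $0$ or $1$ commutes with $\partial$, and
$$\partial(*,x)=(0,x)+(1,x)+(*,\partial x).$$

We induct on $n$, for all $k\ge1$ at once. There is nothing to prove if $z=0$, and this covers $n=0$. Otherwise write
$$z=(0,a)+(1,b)+(*,s).$$
Let $A,B,S$ be the norms of $a,b,s$, and let $N=\|z\|=A+B+S$. By symmetry, assume $A\le N/2$.

Since $\partial z=0$, we have $\partial a=\partial b=s$, and $s$ is a $(k-1)$-cycle. If $w$ is any filling of $s$, then $a+w$ and $b+w$ are $k$-cycles in $Q_{n-1}$, and
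$$z=\partial(*,w)+(0,a+w)+(1,b+w).$$
Therefore $z$ has a filling, and
$$F(z)\le \|w\|+F(a+w)+F(b+w). \tag{1}$$

Put $\lambda=c_kN^{1/k}\ge1$. We must show that $F(z)\le\lambda N$. For $k$-cycles $u$ in $Q_{n-1}$, the induction hypothesis reads
$$F(u)\le \lambda\,\|u\|\,\bigl(\|u\|/N\bigr)^{1/k}. \tag{2}$$

**Collapse, if $A\le\lambda S$.** Take $w=a$. By (1) and (2),
$$F(z)\le A+F(a+b)\le\lambda S+\lambda(A+B)=\lambda N .$$

**Cut, if $A>\lambda S$.** Take $w$ to be a smallest filling of $s$, and put $W=\|w\|$. Since $A\le N$, the assumption gives $c_kS<A^{(k-1)/k}$. If $k=1$, this says $S<1$, so $s=0$ and $W=0$. If $k\ge2$, the induction hypothesis for $s$ gives
$$W\le c_{k-1}S^{\frac{k}{k-1}}\le (9k)^{\frac{k-2}{2}}\cdot\frac{A}{(9k)^{k/2}}=\frac{A}{9k}.$$

Thus $W\le A/(9k)$ for every $k$. In particular $\|a+w\|\le\frac23N$ and $\|b+w\|\le N$. Bernoulli's inequality gives $(2/3)^{1/k}\le1-\frac1{3k}$. So by (1), (2) and $\lambda\ge 1$,
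$$
\begin{aligned}
F(z)&\le W+\lambda\Bigl(1-\frac1{3k}\Bigr)(A+W)+\lambda(B+W)\\
&\le\lambda\Bigl(A+B+3W-\frac{A}{3k}\Bigr)\le\lambda N. \qquad\blacksquare
\end{aligned}
$$

## 3. The same proof in CAT(0) cube complexes

Let $G$ be an abelian group with a function $|\cdot|\colon G\to\{0,1,2,\dots\}$ that vanishes exactly at $0$ and satisfies $|-g|=|g|$ and $|g+h|\le|g|+|h|$. Examples are $\mathbb Z$ with the absolute value, and any abelian group with $|g|=1$ for all $g\ne0$. For a finite cellular chain with coefficients in $G$, put $\|\sum g_\sigma\sigma\|=\sum|g_\sigma|$. Write $F_X$ for the least norm of a filling in the complex $X$.

**Theorem 2.** *Let $X$ be a CAT(0) cube complex, of any dimension, and let $k\ge1$. Every cellular $k$-cycle $z$ in $X$ with coefficients in $G$ satisfies*
$$F_X(z)\le(9k)^{\frac{k-1}{2}}\,\|z\|^{\frac{k+1}{k}}.$$

This includes the cubical lattice in $\mathbb R^d$, with a constant independent of $d$. In view of [10], what we claim here is the direct proof and the constant.

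Call a subcomplex *convex* if it contains every shortest edge path between two of its vertices, and every cube all of whose vertices it contains. Let $I=[0,1]$. We use three standard facts; see [9] and [5, §2].

**(a)** Convex subcomplexes are CAT(0) cube complexes. Every finite subcomplex lies in a finite convex subcomplex.

**(b)** Every edge is crossed by a hyperplane $H$, which is itself a CAT(0) cube complex. The union of the closed cubes meeting $H$, called its *carrier*, is a convex subcomplex isomorphic to $I\times H$. Removing the open strip between $\{0\}\times H$ and $\{1\}\times H$ leaves two disjoint convex subcomplexes $X_0\supseteq\{0\}\times H$ and $X_1\supseteq\{1\}\times H$, called *halfspaces*.

**(c)** A vertex outside a nonempty convex subcomplex lies in a halfspace disjoint from that subcomplex.

*Proof of Theorem 2.* By (a) we may assume that $X$ is finite. We induct on the number of vertices, for all $k\ge 1$ at once. We may assume $N=\|z\|>0$, so $X$ has an edge.

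The two halfspaces of a hyperplane are disjoint, so the restriction of $z$ to one of them has norm at most $N/2$. Inside that halfspace choose a halfspace $X_0$ that is minimal under inclusion. Let $H$ be its hyperplane and $X_1$ the opposite halfspace.

Then $X_0=\{0\}\times H$. This is familiar from Mulder's peripheral expansions of median graphs [8], and the proof is short. Suppose a vertex of $X_0$ lies outside the carrier. By (c) it lies in a halfspace disjoint from the carrier. That halfspace is connected, so it is strictly contained in $X_0$, contrary to minimality. Thus the carrier contains every vertex of $X_0$, and by convexity it contains $X_0$.

We can therefore write
$$z=\{0\}\times a+b+I\times s,$$
where $a$ and $s$ are chains in $H$ and $b$ is a chain in $X_1$. The norms $A,B,S$ of $a,b,s$ satisfy $A+B+S=N$ and $A\le N/2$. Orient products so that
$$\partial(I\times x)=\{1\}\times x-\{0\}\times x-I\times\partial x .$$
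The part of $\partial z$ in $\{0\}\times H$ vanishes, so $\partial a=s$. For any filling $w$ of $s$ in $H$,
$$z=-\partial(I\times w)+\{0\}\times(a-w)+\bigl(b+\{1\}\times w\bigr).$$
The first two terms are cycles, and hence so is the third. Thus
$$F_X(z)\le\|w\|+F_H(a-w)+F_{X_1}\bigl(b+\{1\}\times w\bigr). \tag{1'}$$

Both $H$ and $X_1$ have fewer vertices than $X$, so the induction hypothesis, and with it (2), holds in both. The two cycles on the right of (1′) have norms at most $A+\|w\|$ and $B+\|w\|$, and the first is zero when $w=a$. Also $S<1$ still forces $s=0$. The two cases of Section 2 now apply unchanged, with (1′) in place of (1). $\blacksquare$

## 4. The exponent is optimal

We return to mod 2 chains in $Q_n$. The following cycles and their filling norms are due to Dotterrer [1].

For $T\subseteq\{1,\dots,n\}$, consider the word that has stars at the positions in $T$ and, at each other position, the parity of the number of stars to its left. Let $Y^m_n$ be the sum of these words over all $T$ of size $m$. It is zero if $m<0$ or $m>n$. Let a bar denote the exchange of the symbols $0$ and $1$, and put
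$$z^m_n=Y^m_n+\overline{Y^m_n}.$$

**Proposition 3 (Dotterrer).** *For $n>k\ge1$, the chain $z^k_n$ is a cycle with $\|z^k_n\|=2\binom nk$ and $F(z^k_n)=\binom n{k+1}$.*

*Proof.* The value of the norm is immediate. We show by induction on $n$ that $\partial Y^{m+1}_n=z^m_n$ for all integers $m$. For $n=0$ both sides vanish. For $n\ge1$ and all $m$ we have
$$Y^{m+1}_n=\bigl(0,Y^{m+1}_{n-1}\bigr)+\bigl(*,\overline{Y^{m}_{n-1}}\bigr).$$
The bar commutes with $\partial$ and fixes $z^{m-1}_{n-1}$, so the induction hypothesis gives
$$\partial Y^{m+1}_n=\bigl(0,Y^m_{n-1}\bigr)+\bigl(1,\overline{Y^m_{n-1}}\bigr)+\bigl(*,z^{m-1}_{n-1}\bigr)=z^m_n .$$
So $z^k_n$ is a cycle with a filling of norm $\binom n{k+1}$.

Let $y$ be any filling of $z^k_n$, and let $|T|=k+1$. The cycle $y+Y^{k+1}_n$ is a boundary, by Theorem 1. The boundary of a single face contains zero or two faces with star set $T$, so $y+Y^{k+1}_n$ contains an even number of them. Since $Y^{k+1}_n$ contains exactly one, $y$ contains at least one. This holds for every $T$, so $\|y\|\ge\binom n{k+1}$. $\blacksquare$

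As $n\to\infty$, the ratio $F(z^k_n)/\|z^k_n\|^{(k+1)/k}$ tends to
$$\frac{(k!)^{1/k}}{2^{(k+1)/k}\,(k+1)}>0.$$
So the exponent in Theorems 1 and 2 cannot be lowered. This limit is bounded in $k$, and we do not determine whether the best constant in Theorem 1 is bounded too.
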